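\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ltr}{\underline{\operatorname{tr}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CA}{$C^*$-algebra}

\title{A short proof of the AF-embedding theorem for crossed products of AH-algebras}
\author{Claude}
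\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\af$ be an automorphism of a unital AH-algebra $A$. We give a short proof of Lin's theorem that $A\rtimes_\af\Z$ embeds into a unital simple AF-algebra exactly when $\af$ preserves a faithful tracial state. No auxiliary automorphism and no condition on $K_1(A)$ is needed. Beyond the classification of AF-algebras, the proof uses only the Universal Coefficient Theorem and the stable uniqueness theorem of Dadarlat and Eilers. The $K$-theoretic obstruction is removed by reflecting and averaging the unitaries that approximately implement $\af$. The argument can be iterated, and so applies to actions of $\Z^d$.
\end{abstract}

\section{Introduction}

AF-embeddings of crossed products go back to the work of Pimsner and Voiculescu on the irrational rotation algebras (\cite{PV}). Pimsner (\cite{Pi}) then settled the case of $C(X)\rtimes\Z$, and Voiculescu (\cite{V}) brought Rokhlin towers into the subject. Crossed products by $\Z$ were treated by N. Brown for AF-algebras (\cite{Bn}), and by Matui for unital simple A$\T$-algebras of real rank zero (\cite{M}).

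Let $A$ be a unital AH-algebra and let $\af\in\Aut(A)$ preserve a faithful tracial state. The main theorem of Lin's paper \cite{L1} (Theorem 5.8 there) embeds $A\rtimes_\af\Z$ into a unital simple AF-algebra under one more hypothesis: some automorphism $\kappa$ acts as $-1$ on $K_1(A)$ and commutes with $\af$ up to asymptotic unitary equivalence. The same paper dispenses with $\kappa$ for A$\T$-algebras and constructs asymptotic embeddings of $C(X)\rtimes\Z^2$. Lin later removed $\kappa$ in general (\cite{L2}) and reached all finitely generated abelian groups (\cite{L3}). These proofs depend on his Basic Homotopy Lemma (\cite{L4}) and on classification results for algebras of tracial rank zero.

The shortest route known to us is through Schafhauser's theorem (\cite{S1}; see \cite{S2} for a recent account). It embeds every separable exact \CA\ that satisfies the UCT and has a faithful amenable trace, and is thus far more general. Its proof uses the quasidiagonality theorem (\cite{TWW}), Connes' theorem on injective factors, the structure of the trace-kernel ideal, the Elliott--Kucerovsky absorption theorem and a $KK$-existence theorem, in addition to stable uniqueness and the UCT.

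Here we prove Lin's theorem, without $\kappa$, directly from the last two of these tools (\ref{main}). They are stated in \ref{UCT} and \ref{DE}, and with the classification of AF-algebras they are all that we quote. The result contains Theorems 5.8 and 6.7 of \cite{L1}. A few more lines give the case of $\Z^d$ (\ref{Zd}), and hence genuine embeddings in place of the asymptotic ones in Theorem 8.1 of \cite{L1}. These statements are known; our contribution is the proof.

The plan is as follows. We fix a simple AF-algebra $B$ for which $K_0(B)$ is a subfield of $\R$. Stable uniqueness shows that two approximate embeddings into $B$ are equivalent if they agree on $K_0$ and share a summand of trace almost one (\ref{uniq}). For AH-algebras such a summand is easy to find. This gives an embedding $h:A\to B$ and unitaries $u_n$ that approximately implement $\af$. The real difficulty is to make the pairs $(h,u_n)$ converge, and we resolve it by two observations.

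First, if $u$ and $u'$ implement $\af$, so does $u'u^*u'$, and its map on $K_0(A\rtimes_\af\Z)$ is the reflection of that of $u$ in that of $u'$. Taking convex combinations, we can cancel the error on $K_0$ one generator at a time (\ref{affine}, \ref{correct}). Second, once $u$ and $u'$ are tensored with a long cyclic shift, they are conjugate except at one level of the tower. A scalar projection of large trace avoids that level and almost commutes with the shift (\ref{tower}). It supplies the common summand, so no homotopy lemma is needed.

Several ideas are borrowed. Absorbing a small corner into a large common summand is the pattern of tracially AF classification (\cite{DE}, \cite{L5}). Targets with $K_0\subset\R$ are used in \cite{L1} and \cite{S1}. Tensoring with a shift is the method of \cite{V}, \cite{Bn}, \cite{M} and \cite{L3}, and the projection in \ref{tower} is the one from the Weyl--von Neumann--Berg theorem (\cite{Bg}). Lemma \ref{reindex} is Theorem 4.3 of Gabe's paper \cite{G}; we include its proof. Two approximate representations are already mixed to obtain the correct trace in \cite{PV}, and cancelling an obstruction against its negative is the purpose of Lin's $\kappa$. We have not found in the literature the argument of \ref{affine} and \ref{correct}, or the use of \ref{tower} in place of a homotopy lemma.

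\section{Preliminaries}

\begin{NN}\label{not}
We write $\Ad u(a)=uau^*$. A tracial state $\tau$ on a unital \CA\ $C$ is extended to $M_k(C)$ without normalization, and $\tau_*:K_0(C)\to\R$ is the induced map. For $\af\in\Aut(C)$, the canonical unitary $u_\af\in C\rtimes_\af\Z$ satisfies $u_\af au_\af^*=\af(a)$. If $\tau$ is faithful and $\af$-invariant, then $\hat\tau(\sum a_ku_\af^k)=\tau(a_0)$ defines a faithful tracial state on $C\rtimes_\af\Z$.

A homomorphism $\iota:C\to E$ is \emph{full} if $\iota(a)$ generates $E$ as an ideal for each $a\ne0$.
\end{NN}

\begin{NN}\label{AH}
An \emph{AH-algebra} is a sequential inductive limit of algebras $PM_k(C(X))P$, where $X$ is a compact metric space, possibly disconnected, and $P$ is a projection. Quotients of such algebras have the same form. So a unital AH-algebra is the closure of an increasing sequence of unital subalgebras $A_m\cong PM_k(C(X))P$, with $P$ nowhere zero. A tracial state on $A_m$ has the form $\int\tr_x\,d\mu(x)$, where $\mu$ is a probability measure on $X$ and $\tr_x$ is the normalized trace of the evaluation at $x$.
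\end{NN}

\begin{NN}\label{B}
Let $\D$ be a countable subfield of $\R$. Throughout, $B$ is the unital AF-algebra with
$$(K_0(B),K_0(B)_+,[1])=(\D,\D_+,1)$$
(\cite{EHS}). It is simple and has a unique tracial state $\tr$. Projections over $B$ are compared by their traces, and every number in $\D\cap[0,1]$ is the trace of a projection in $B$. By Elliott's theorem (\cite{E}), a unital AF-algebra with a tracial state that maps $K_0$ into $\D$ has a unital trace-preserving homomorphism into $B$, unique up to approximate unitary equivalence.

We fix such a homomorphism $B\otimes B\to B$, and \emph{we write $x\otimes y$ for the image of $x\otimes y$ in $B$}. Thus $\tr(x\otimes y)=\tr(x)\tr(y)$, and $x\mapsto x\otimes1$ is approximately inner.

We also fix a unital copy of $\bigotimes_{k\ge1}M_2$ in $B$, with a rank one projection $p_k$ in the $k$-th factor, and put
$$s=\exp\Big(2\pi i\sum_{k\ge1}2^{-k}p_k\Big),\qquad s_l=\exp\Big(2\pi i\sum_{k\le l}2^{-k}p_k\Big)\in M_{2^l}.$$
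Each $2^l$-th root of unity is a simple eigenvalue of $s_l$. So $s_l$ is a cyclic shift of order $2^l$ in a suitable orthonormal basis. Moreover $\|s-s_l\|\le2\pi2^{-l}$, and hence $\tr(s^k)=0$ for $k\neq0$.
\end{NN}

\begin{NN}\label{seq}
Let $B_\infty=l^\infty(B)/c_0(B)$, with $B$ embedded as the constant sequences. We write $x=(x_n)$, lifting projections to projections and unitaries to unitaries, and we form $x\otimes y$ termwise. Put $\tr(x)=\lim\tr(x_n)$ when the limit exists, and $\ltr(x)=\liminf\tr(x_n)$ for $x\ge0$. A map $\eta:\N\to\N$ with $\eta(n)\to\infty$ is called a \emph{reindexing}. It induces an endomorphism $\eta^*(x)=(x_{\eta(n)})$ of $B_\infty$ that fixes $B$. For homomorphisms into $B_\infty$, the symbol $\sim$ denotes unitary equivalence in $B_\infty$. We use three elementary facts.

(a) Let $q\in B_\infty$ be a projection. Projections over $qB_\infty q$ can be compared termwise. Hence $[e]\mapsto(\tr(e_n))$ identifies $K_0(qB_\infty q)$ with the group of sequences in $\D$ that are $O(\tr(q_n))$, modulo those that are eventually zero. This group is divisible and embeds into $K_0(B_\infty)$. Also $K_1(qB_\infty q)=0$, since a unitary lifts to a sequence of unitaries with finite spectrum and is therefore an exponential.

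(b) If $x\in B_\infty$, $0\le x\le1$ and $\dt>0$, there is a projection $f$ with
$$\dt f\le x\le f+\dt.$$
To see this, lift $x$ to positive contractions $x_n$ with finite spectrum and put $f_n=\chi_{[\dt,1]}(x_n)$.

(c) (The diagonal argument.) Suppose that, for each $k$, all but finitely many terms of a sequence $(x_n^{(k)})_n$ satisfy a $k$-th requirement. If $k(n)\to\infty$ slowly enough, then $x_n^{(k(n))}$ satisfies the $k(n)$-th requirement for all large $n$. In particular, approximately unitarily equivalent homomorphisms from a separable \CA\ into $B_\infty$ are unitarily equivalent. Likewise $\phi\otimes1\sim\phi$ for every such homomorphism $\phi$.
\end{NN}

\begin{df}\label{real}
Let $\tau$ be a tracial state on a unital \CA\ $C$ with $\tau_*(K_0(C))\subset\D$. A unital homomorphism $\phi:C\to B_\infty$ \emph{realizes} $\tau$ if $\tr(\phi(a))=\tau(a)$ for all $a\in C$, and $\phi_{*0}(x)$ is the constant sequence $\tau_*(x)$ for all $x\in K_0(C)$.

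This property is preserved by unitary conjugation and by reindexing. A unital homomorphism $h:C\to B$ realizes $\tau$ if and only if $\tr\circ h=\tau$.
\end{df}

\begin{NN}\label{UCT}
Let ${\cal N}$ be the bootstrap class of separable nuclear \CA s of Rosenberg and Schochet (\cite{RS}). It contains the AH-algebras and is closed under crossed products by $\Z$. We need the following case of their Universal Coefficient Theorem. \emph{If $C\in{\cal N}$ and $E$ is a unital \CA\ with $K_0(E)$ divisible and $K_1(E)=0$, then the natural map $KK(C,E)\to{\rm Hom}(K_0(C),K_0(E))$ is an isomorphism.}
\end{NN}

\begin{thm}[Theorem 4.5 of \cite{DE}; see also Theorem 3.1 of \cite{TWW}]\label{DE}
Let $C$ and $E$ be unital \CA s, with $C$ separable and nuclear. Let $\phi,\psi,\iota:C\to E$ be unital homomorphisms such that $\iota$ is full and $[\phi]=[\psi]$ in $KK(C,E)$. For every finite ${\cal F}\subset C$ and $\ep>0$ there are $k\in\N$ and a unitary $W\in M_{k+1}(E)$ with
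$$\|W(\phi(a)\oplus\iota(a)^{\oplus k})W^*-\psi(a)\oplus\iota(a)^{\oplus k}\|<\ep\qquad(a\in{\cal F}).$$
\end{thm}

We need no bound on $k$, and no uniformity of $k$ in the maps.

\section{A uniqueness theorem}

\begin{thm}\label{uniq}
Let $C\in{\cal N}$ be unital and generated by a self-adjoint set ${\cal G}$. Let $\phi,\psi:C\to B_\infty$ realize the same faithful tracial state $\tau$. Suppose that for every finite ${\cal F}\subset{\cal G}$ and $\ep>0$ there is a partial isometry $v\in B_\infty$ with
$$\ltr(v^*v)>1-\ep\quad\text{and}\quad\|v\phi(a)-\psi(a)v\|<\ep\quad(a\in{\cal F}).$$
Then $\phi\sim\psi$.
\end{thm}

\begin{proof}
We may assume that ${\cal G}$ is countable. The diagonal argument gives a partial isometry $v$ with $\tr(v^*v)=1$ and $v\phi(a)=\psi(a)v$ for all $a\in{\cal G}$, hence for all $a\in C$. Put $p=v^*v$ and $q=1-p$. By \ref{seq}(a), $v$ extends to a unitary. After conjugating $\psi$ by its adjoint, we have $p\phi(a)=\psi(a)p$ for all $a$. Taking adjoints shows that $p$ commutes with both ranges. Thus
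$$\phi=\phi_0+\gamma,\qquad\psi=\psi_0+\gamma,$$
with unital homomorphisms $\gamma:C\to pB_\infty p$ and $\phi_0,\psi_0:C\to qB_\infty q$. We may assume that $q\ne0$.

The map $\gamma$ is full. Indeed, let $0\le a\le 1$ be non-zero. Then $\tr(\gamma(a))=\tau(a)>0$. By \ref{seq}(b), $\gamma(a)$ dominates a positive multiple of a projection $f$ with $\ltr(f)>0$, and $p$ is subequivalent to a finite sum of copies of $f$.

Since $\D$ is a field, there is a projection $r\in B_\infty$ with $\tr(r_n)=\tr(q_n)/\tr(p_n)$ for large $n$. There is then $y\in B_\infty$ with $y^*y=p\otimes r$ and $yy^*=q\otimes1$. Put $E=(q\otimes1)B_\infty(q\otimes1)$. The map $x\mapsto y(x\otimes r)y^*$ is a unital homomorphism $pB_\infty p\to E$, so
$$\iota(a)=y(\gamma(a)\otimes r)y^*$$
defines a full unital homomorphism $C\to E$. The maps $\phi_0\otimes1$ and $\psi_0\otimes1$ agree on $K_0$ as maps into $B_\infty$, since $\phi$ and $\psi$ do. By \ref{seq}(a) and \ref{UCT}, they have the same class in $KK(C,E)$.

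Given a finite subset of $C$ and a tolerance, apply \ref{DE} to these two maps and $\iota$ to obtain $k$ and $W$. As $\tr(r_n)\to0$, there are $z_1,\dots,z_k\in B_\infty$ with $z_i^*z_j=\dt_{ij}r$. Put $R=\sum z_iz_i^*$. The partial isometries $q\otimes1$ and $(p\otimes z_i)y^*$, $1\le i\le k$, identify $M_{k+1}(E)$ with the corner of $B_\infty$ given by $q\otimes1+p\otimes R$. Under this identification,
\begin{align*}
\phi\otimes1&=\big((\phi_0\otimes1)\oplus\iota^{\oplus k}\big)+\gamma\otimes(1-R),\\
\psi\otimes1&=\big((\psi_0\otimes1)\oplus\iota^{\oplus k}\big)+\gamma\otimes(1-R).
\end{align*}
So the unitary $W+p\otimes(1-R)$ conjugates $\phi\otimes1$ to $\psi\otimes1$ within the given tolerance on the given set. By \ref{seq}(c), $\phi\sim\phi\otimes1\sim\psi\otimes1\sim\psi$.
\end{proof}

\begin{lem}[\cite{G}]\label{reindex}
Let $C$ be a separable unital \CA\ and let $\phi:C\to B_\infty$ be a unital homomorphism with $\eta^*\circ\phi\sim\phi$ for every reindexing $\eta$. Then $\phi\sim h$ for some unital homomorphism $h:C\to B$.
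\end{lem}

\begin{proof}
Let $(a_i)$ be dense in the unit ball of $C$, and lift $\phi(a_i)$ to contractions $x_{i,n}$. Put
$$d(m,n)=\inf_w\sum_i2^{-i}\|wx_{i,m}w^*-x_{i,n}\|,$$
where $w$ runs over the unitaries of $B$. By hypothesis $d(\eta(n),n)\to0$ for every $\eta$, so $\sup_{m\ge n}d(m,n)\to0$. Choose an increasing $\eta$ with $d(\eta(k+1),\eta(k))<2^{-k}$. We can then choose unitaries $w_k\in B$ inductively so that $(w_kx_{i,\eta(k)}w_k^*)_k$ is Cauchy for each $i$. With $w=(w_k)$, the homomorphism $h=\Ad w\circ\eta^*\circ\phi$ takes its values in $B$.
\end{proof}

\section{AH-algebras}

In this section $A=\overline{\bigcup A_m}$ is a unital AH-algebra as in \ref{AH}, and $\tau$ is a faithful tracial state on $A$ with $\tau_*(K_0(A))\subset\D$.

\begin{lem}\label{AHuniq}
If $\phi,\psi:A\to B_\infty$ both realize $\tau$, then $\phi\sim\psi$.
\end{lem}

\begin{proof}
We apply \ref{uniq} with ${\cal G}=\bigcup A_m$. Fix $\ep>0$ and a finite set ${\cal F}\subset A_m=PM_k(C(X))P$, and let $\mu$ be the measure given by $\tau$. By local triviality of $P$ and regularity of $\mu$, there are finitely many disjoint open sets $U_i\subset X$ and compact sets $K_i\subset U_i$ with the following properties:
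\begin{itemize}
\item $\sum\mu(K_i)>1-\ep$;
\item $P$ is trivial over $U_i$, of rank $d_i$, say;
\item in this trivialization, each $a\in{\cal F}$ stays within $\ep/3$ of a constant matrix $a_i\in M_{d_i}$ on $U_i$.
\end{itemize}
We regard $C_0(U_i,M_{d_i})$ as an ideal of $A_m$ and write $e_{jl}$ for matrix units. Choose $f_i,g_i\in C_0(U_i)$ with values in $[0,1]$ such that $f_i=1$ on $K_i$ and $g_if_i=f_i$. Then $\tau(f_ie_{11})\ge\mu(K_i)/d_i$.

Let $\dt>0$. Apply \ref{seq}(b) to $\phi(f_ie_{11})$ and to $\psi(f_ie_{11})$. We obtain two projections with $\ltr\ge\mu(K_i)/d_i-\dt$, on which $\phi(g_ie_{11})$ and $\psi(g_ie_{11})$, respectively, act as units. Comparing them termwise gives a partial isometry $w_i$ with
$$w_i\phi(g_ie_{11})=w_i=\psi(g_ie_{11})w_i,\qquad\ltr(w_i^*w_i)\ge\mu(K_i)/d_i-\dt.$$
Define
$$v=\sum_i\sum_{j=1}^{d_i}\psi(g_ie_{j1})\,w_i\,\phi(g_ie_{1j}).$$
The summands are partial isometries with mutually orthogonal sources and mutually orthogonal ranges, and the source of the $(i,j)$ summand is equivalent to $w_i^*w_i$. So $v$ is a partial isometry with $\ltr(v^*v)\ge\sum(\mu(K_i)-d_i\dt)$. This exceeds $1-\ep$ if $\dt$ is small. Also
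$$v\phi(g_ie_{jl})=\psi(g_ie_{j1})\,w_i\,\phi(g_ie_{1l})=\psi(g_ie_{jl})v.$$
In particular $v\phi(g)=v=\psi(g)v$ for the central element $g=\sum g_i$. For $a\in{\cal F}$, the element $b=\sum g_ia_i$ satisfies $v\phi(b)=\psi(b)v$ and $\|ga-b\|\le\ep/3$. Therefore
$$\|v\phi(a)-\psi(a)v\|=\|v\phi(ga-b)-\psi(ga-b)v\|<\ep.\qedhere$$
\end{proof}

\begin{thm}\label{AHemb}
There is a unital monomorphism $h:A\to B$ with $\tr\circ h=\tau$. Moreover $h\circ\af\sim h$ for every $\af\in\Aut(A)$ that preserves $\tau$.
\end{thm}

\begin{proof}
Choose increasing finite sets ${\cal F}_m\subset A_m$ whose union is dense in $A$. Choose also increasing finite sets ${\cal P}_m$ of projections over $A_m$ whose classes together generate $K_0(A)$.

Fix $m$, and let $X$ and $\mu$ be as in \ref{AH}. Partition $X$ into finitely many clopen sets $Y$ on which $x\mapsto\tr_x(e)$ is constant for each $e\in{\cal P}_m$. Each $\mu(Y)$ is the trace of a projection, so it lies in $\D$. Approximate $\mu|_Y$ in the weak* topology by a finitely supported measure of the same mass, with weights in $\Q_+\mu(Y)$. This produces a tracial state $\sum t_i\tr_{x_i}$ on $A_m$, with $t_i\in\D$, that equals $\tau$ on ${\cal P}_m$ and is within $1/m$ of $\tau$ on ${\cal F}_m$. By \ref{B}, it equals $\tr\circ\pi_m$ for a unital homomorphism $\pi_m:A_m\to B$ that factors through the evaluations at the $x_i$.

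For $a\in\bigcup A_m$, the element $\pi_m(a)$ is defined for large $m$. The map $a\mapsto(\pi_m(a))_m$ extends to a homomorphism $\phi:A\to B_\infty$ that realizes $\tau$. By \ref{AHuniq}, $\phi$ is equivalent to all of its reindexings, so \ref{reindex} gives $h$. It is injective because $\tau$ is faithful. The last assertion follows from \ref{AHuniq}.
\end{proof}

\section{Crossed products by $\Z$}

\begin{NN}\label{setup}
Up to and including \ref{step}, we fix a unital $C\in{\cal N}$, an automorphism $\af$ of $C$, and a unital monomorphism $h:C\to B$ with $h\circ\af\sim h$. Then $\tau=\tr\circ h$ is faithful and $\af$-invariant. We put $D=C\rtimes_\af\Z$ and assume that $\hat\tau_*(K_0(D))\subset\D$.

Let ${\cal I}$ be the set of unitaries $u\in B_\infty$ with $\Ad u\circ h=h\circ\af$. It is non-empty and closed under reindexing. Each $u\in{\cal I}$ gives two unital homomorphisms $\pi_u,\Phi_u:D\to B_\infty$, defined by
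$$\pi_u|_C=h,\quad\pi_u(u_\af)=u,\qquad\qquad\Phi_u|_C=h\otimes1,\quad\Phi_u(u_\af)=u\otimes s.$$
Put $c(u)=(\pi_u)_{*0}$. A unitary path from $s$ to $1$ in $B$ gives a homotopy from $\Phi_u$ to $\pi_u\otimes1$. Also $\tr(s^k)=0$ for $k\ne0$. Hence
\begin{equation}\label{Phi}
(\Phi_u)_{*0}=c(u)\qquad\text{and}\qquad\tr\circ\,\Phi_u=\hat\tau.
\end{equation}
It follows that the sequence $c(u)(x)$ \emph{converges} to $\hat\tau_*(x)$ for each $x\in K_0(D)$. For $\Phi_u$ to realize $\hat\tau$, it has to be \emph{eventually equal} to $\hat\tau_*(x)$. The next two lemmas arrange this.
\end{NN}

\begin{lem}\label{affine}
Let $u,u'\in{\cal I}$ and let $t=(t_n)$ be a sequence in $\D\cap[-1,1]$. Then there is $u''\in{\cal I}$ with
$$c(u'')=t\,c(u)+(1-t)\,c(u'),$$
where the products are taken termwise.
\end{lem}

\begin{proof}
The unitary $w=(u')^*u$ commutes with $h(C)$. We have $u=u'w$, and $\bar u=u'w^*$ also belongs to ${\cal I}$. The usual rotation joins $\diag(w,w^*)$ to $1$ by unitaries in $M_2(C^*(w))$. Multiplying this path on the left by $\diag(u',u')$ gives a homotopy from $\pi_u\oplus\pi_{\bar u}$ to $\pi_{u'}\oplus\pi_{u'}$. Thus
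$$c(\bar u)=2c(u')-c(u).$$
Choose a projection $r\in B_\infty$ with $\tr(r_n)=(1+t_n)/2$. The homomorphism $\pi_u\otimes r+\pi_{\bar u}\otimes(1-r)$ induces on $K_0$ the map
$$\frac{1+t}2\,c(u)+\frac{1-t}2\,c(\bar u)=t\,c(u)+(1-t)\,c(u').$$
Its restriction to $C$ is $h\otimes1\sim h$. So it is unitarily equivalent to $\pi_{u''}$ for some $u''\in{\cal I}$.
\end{proof}

\begin{lem}\label{correct}
There is $u\in{\cal I}$ such that $\Phi_u$ realizes $\hat\tau$.
\end{lem}

\begin{proof}
Let $e_1,e_2,\dots$ be projections over $D$ whose classes generate $K_0(D)$. Call $u\in{\cal I}$ \emph{correct on $e_j$} if $c(u)([e_j])$ is the constant sequence $\hat\tau(e_j)$. By (\ref{Phi}), we need a $u$ that is correct on every $e_j$.

Suppose that $u$ is correct on $e_1,\dots,e_{k-1}$. Write $c(u)([e_k])=(\hat\tau(e_k)+\dt_n)_n$, so that $\dt_n\in\D$ and $\dt_n\to0$. If $\dt_n=0$, put $\eta(n)=n$ and $t_n=0$. Otherwise choose $\eta(n)>n$ with $|\dt_{\eta(n)}|\le|\dt_n|/2$, and put
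$$t_n=\frac{\dt_{\eta(n)}}{\dt_{\eta(n)}-\dt_n}\in\D\cap[-1,1].$$
In both cases $t_n\dt_n+(1-t_n)\dt_{\eta(n)}=0$. The unitary $u'=\eta^*(u)$ is still correct on $e_1,\dots,e_{k-1}$. So the unitary $u''$ given by \ref{affine} is correct on $e_1,\dots,e_k$. By induction, for each $k$ there is $u^{(k)}\in{\cal I}$ that is correct on $e_1,\dots,e_k$.

It remains to diagonalize. Choose a self-adjoint finite sum $f_j=\sum_ia_{ji}u_\af^i$, with the $a_{ji}$ matrices over $C$, such that $\|f_j-e_j\|<1/4$. For a unitary $y\in B$, let $f_j(y)$ be the real part of $\sum_ih(a_{ji})y^i$. If $u=(u_n)\in{\cal I}$, then $(f_j(u_n))_n$ represents $\pi_u(f_j)$. Hence $u$ is correct on $e_j$ if and only if $y=u_n$ satisfies
\begin{equation}\label{test}
1/2\notin{\rm sp}(f_j(y))\quad\text{and}\quad\tr\big(\chi_{(1/2,\infty)}(f_j(y))\big)=\hat\tau(e_j)
\end{equation}
for all large $n$. Fix a dense sequence $(b_j)$ in $C$. Let $y_k$ be a term of $u^{(k)}$ so far out that, for all $j\le k$, it satisfies (\ref{test}) and $\|y_kh(b_j)y_k^*-h(\af(b_j))\|<1/k$. Then $(y_k)$ belongs to ${\cal I}$ and is correct on every $e_j$.
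\end{proof}

\begin{lem}\label{tower}
If $u,u'\in{\cal I}$ and both $\Phi_u$ and $\Phi_{u'}$ realize $\hat\tau$, then $\Phi_u\sim\Phi_{u'}$.
\end{lem}

\begin{proof}
We apply \ref{uniq} to $D\in{\cal N}$ with ${\cal G}=C\cup\{u_\af,u_\af^*\}$. Fix $l$ and put $N=4^l$. In $M_N\subset B$, the unitary $s_{2l}$ cyclically permutes an orthonormal basis $\xi_0,\dots,\xi_{N-1}$. Let $e_j$ be the projection onto $\mathbb{C}\xi_j$. The unitary
$$V=\sum_{j=0}^{N-1}(u')^ju^{-j}\otimes e_j$$
commutes with $h(C)\otimes1$. For $0\le j\le N-2$ we have
\begin{equation}\label{level}
V(u\otimes s_{2l})(1\otimes e_j)=(u')^{j+1}u^{-j}\otimes s_{2l}e_j=(u'\otimes s_{2l})V(1\otimes e_j).
\end{equation}

The unitary $s_l\in M_N$ has order $2^l$. So the vectors $s_l^i\xi_{N-1}$ span a reducing subspace for $s_l$ of dimension at most $2^l$. Let $p\in M_N$ be the projection onto its orthogonal complement. Then
$$p\le1-e_{N-1},\qquad\tr(p)\ge1-2^{-l},\qquad\|ps-sp\|\le2\|s-s_l\|\le4\pi2^{-l}.$$
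The partial isometry $v=V(1\otimes p)$ commutes with $h(C)\otimes1$, and $\tr(v^*v)\ge1-2^{-l}$. By (\ref{level}), $V(u\otimes s_{2l}p)=(u'\otimes s_{2l})v$. Therefore
$$\|v(u\otimes s)-(u'\otimes s)v\|\le\|ps-sp\|+2\|s-s_{2l}\|\le8\pi2^{-l}.$$
Multiplying by $(u'\otimes s)^*$ on the left and by $(u\otimes s)^*$ on the right gives the same bound for $u_\af^*$. Since $l$ is arbitrary, \ref{uniq} applies.
\end{proof}

\begin{prop}\label{step}
There is a unital monomorphism $H:D\to B$ such that $\tr\circ H=\hat\tau$ and $H\sim\Phi_u$ for some $u\in{\cal I}$.
\end{prop}

\begin{proof}
Take $u$ from \ref{correct}. For any reindexing $\eta$, the map $\eta^*\circ\Phi_u=\Phi_{\eta^*(u)}$ realizes $\hat\tau$, so it is equivalent to $\Phi_u$ by \ref{tower}. Now \ref{reindex} gives $H$. It is injective because $\tr\circ H=\hat\tau$ is faithful.
\end{proof}

\begin{thm}\label{main}
For an automorphism $\af$ of a unital AH-algebra $A$, the following are equivalent:

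{\rm(1)} $A\rtimes_\af\Z$ embeds into a unital simple AF-algebra;

{\rm(2)} $\af$ preserves a faithful tracial state $\tau$ on $A$.

\noindent In case {\rm(2)}, the embedding can be chosen to be unital, with a target whose unique tracial state restricts to $\hat\tau$.
\end{thm}

\begin{proof}
A unital simple AF-algebra has a faithful tracial state. If (1) holds, its normalized restriction to $A$ is faithful, and is $\af$-invariant because $\af$ is inner in the crossed product.

Suppose that (2) holds. Let $\D$ be the field generated by the countable group $\hat\tau_*(K_0(A\rtimes_\af\Z))$. It contains $\tau_*(K_0(A))$. By \ref{AHemb}, the hypotheses of \ref{setup} hold with $C=A$, and \ref{step} gives the embedding.
\end{proof}

\begin{cor}
If $A$ is a unital simple AH-algebra, then $A\rtimes_\af\Z$ embeds into a unital simple AF-algebra for every $\af\in\Aut(A)$.
\end{cor}

\begin{proof}
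The tracial states of $A$ form a non-empty compact convex set, so $\af$ fixes one of them. It is faithful because $A$ is simple.
\end{proof}

\section{Crossed products by $\Z^d$ and quasidiagonality}

\begin{lem}\label{beta}
In the setting of \ref{setup}, let $\bt\in\Aut(C)$ commute with $\af$ and satisfy $h\circ\bt\sim h$. Extend $\bt$ to $D$ by $\bt(u_\af)=u_\af$. Then the embedding of \ref{step} satisfies $H\circ\bt\sim H$.
\end{lem}

\begin{proof}
Let $H\sim\Phi_u$, and write $h\circ\bt=\Ad y\circ h$ with $y\in B_\infty$ unitary. Since $\af$ and $\bt$ commute, $u'=y^*uy$ belongs to ${\cal I}$, and $\Phi_u\circ\bt=\Ad(y\otimes1)\circ\Phi_{u'}$. As $\bt$ preserves $\tau$, and hence $\hat\tau$, the map $\Phi_{u'}$ realizes $\hat\tau$. By \ref{tower}, $H\circ\bt\sim\Phi_{u'}\sim\Phi_u\sim H$.
\end{proof}

\begin{thm}\label{Zd}
Let $\Lambda$ be an action of $\Z^d$ on a unital AH-algebra $A$. Then $A\rtimes_\Lambda\Z^d$ embeds into a unital simple AF-algebra if and only if $\Lambda$ preserves a faithful tracial state on $A$.
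\end{thm}

\begin{proof}
Necessity is proved as in \ref{main}. Let $\tau_0$ be a faithful invariant tracial state, and let $\af_1,\dots,\af_d$ generate the action. Put
$$C_0=A,\qquad C_j=C_{j-1}\rtimes_{\af_j}\Z,\qquad\tau_j=\hat\tau_{j-1},$$
where $\af_i$, for $i>j$, is extended to $C_j$ so as to fix the canonical unitaries. Then $C_j\in{\cal N}$ and $C_d=A\rtimes_\Lambda\Z^d$. Let $\D$ be the field generated by $(\tau_d)_*(K_0(C_d))$; it contains each $(\tau_j)_*(K_0(C_j))$.

We claim that there are unital monomorphisms $h_j:C_j\to B$ with $\tr\circ h_j=\tau_j$ and $h_j\circ\af_i\sim h_j$ for all $i>j$. For $j=0$ this is \ref{AHemb}, and the inductive step is \ref{step} together with \ref{beta}. The map $h_d$ is the required embedding.
\end{proof}

\begin{cor}
Suppose that $\Z^d$ acts on a compact metric space $X$ and preserves a Borel probability measure of full support. Then $C(X)\rtimes\Z^d$ embeds unitally into a unital simple AF-algebra. In particular, it is quasidiagonal.
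\end{cor}

\begin{proof}
Apply \ref{Zd} to $A=C(X)$. Subalgebras of AF-algebras are quasidiagonal.
\end{proof}

\end{document}
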